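\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}

\title{The concentration threshold for induced subgraphs of the binomial random graph with a given number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a constant, and let $\X_n$ be the largest $k$ such that $G(n,p)$ has an induced subgraph with $k$ vertices and exactly $p\binom k2+f(k)$ edges. Balogh and Zhukovskii proved that $\X_n$ is not concentrated in an interval of constant length when $f(k)=O(k)$. We show that the threshold for this behaviour is $k^{3/2}\sqrt{\ln k}$. Concentration fails for every $f=O(k^{3/2}\sqrt{\ln k})$, while for larger sufficiently regular $f$ it holds on two points. We also find the limit law of $\X_n$ for smooth $f=o(k^{3/2})$.

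Our main tool is the following fact: a.a.s., for every $k$, the sizes of induced $k$-vertex subgraphs include all integers between the smallest and the largest size, except within $O(\sqrt{k\ln n})$ of the two ends. It also gives, for every $k$, the asymptotic length of the longest full interval of sizes.
\end{abstract}

\section{Introduction}

Throughout the paper, $p\in(0,1)$ is a constant and $q=1-p$. Given a sequence $e=e(k)$ of non-negative integers, let $\X_n=\X_n(e)$ be the largest $k$ such that $G(n,p)$ contains an induced subgraph with $k$ vertices and exactly $e(k)$ edges ($\X_n=0$ if there is no such $k$). We say that $\X_n$ is {\it concentrated in an interval of constant length} if there are a sequence $a_n$ and a constant $r$ such that asymptotically almost surely (a.a.s.) $a_n\leq\X_n\leq a_n+r$. It is {\it 2-point concentrated} if one can take $r=1$.

For $e\equiv0$ we get the independence number, which is 2-point concentrated~\cite{BE,Matula}. Fountoulakis, Kang and McDiarmid~\cite{FKM} extended this to subgraphs with at most $e(k)$ edges, for small $e$. Balister, Bollob\'as, Sahasrabudhe and Veremyev~\cite{BBSV} did the same for subgraphs of density at least a constant $\gamma>p$. Kamaldinov, Skorkin and Zhukovskii~\cite{KSZ} proved 2-point concentration of $\X_n(e)$ when $e(k)<\varepsilon k^2$ and $e(k+1)/e(k)=1+O(1/k)$, where $\varepsilon$ is small enough. A general theorem for families of sparse graphs was recently obtained by Akhmejanova and Kozhevnikov~\cite{AkK}. In all these results the largest subgraph has $\Theta(\ln n)$ vertices.

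Sequences close to the expected number of edges behave differently. Write
$$
f(k)=e(k)-p\binom k2 .
$$
Balogh and Zhukovskii~\cite{BZ} proved that, if $f(k)=O(k)$, then $\X_n$ is not concentrated in an interval of constant length. More precisely, $(n-\X_n)/\sqrt{n/\ln n}$ falls into suitable fixed intervals with probability bounded away from $0$ and $1$. Under the additional smoothness condition
\begin{equation}
f(k)-f(k-m_k)=o(k)\quad\text{whenever }0\leq m_k=O(\sqrt{k/\ln k}),
\label{smooth}
\end{equation}
they showed that this ratio is bounded away from $0$ and $\infty$ in probability.\\

These results leave open the range $k\ll|f(k)|\ll k^2$. Our first theorem locates the transition. If $0\leq e(k)\leq\binom k2$, set
$$
I(k)=-\ln\PP\left[\mathrm{Bin}\left(\tbinom k2,p\right)=e(k)\right],\qquad
\omega_k=k\left(\frac{I(k+1)}{k+1}-\frac{I(k)}{k}\right).
$$

\begin{theorem}
Let $e(k)$ be a sequence of non-negative integers.
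\begin{enumerate}
\item[(i)] If $\liminf_{k\to\infty}\frac{|f(k)|}{k^{3/2}\sqrt{\ln k}}<\infty$, then $\X_n(e)$ is not concentrated in an interval of constant length.
\item[(ii)] If $e(k)\leq\binom k2$ for all large $k$ and $\omega_k\to\infty$, then $\X_n(e)$ is 2-point concentrated.
\item[(iii)] Let $f(k)=\pm u(k)k^{3/2}\sqrt{\ln k}+O(1)=o(k^2/\ln k)$, where the sign is fixed and $u>0$ is eventually monotone. Then $\X_n(e)$ is concentrated in an interval of constant length if and only if $u(k)\to\infty$. In this case it is 2-point concentrated.
\end{enumerate}
\label{th_threshold}
\end{theorem}

{\it Remark.} For $f(k)=ck^\beta+O(1)$ with $c\neq0$ and $\beta<2$, concentration thus holds exactly when $\beta>3/2$. Part (ii) also covers $e(k)=\gamma\binom k2+O(1)$ for every $\gamma\in[0,1]\setminus\{p\}$, since then $\omega_k=\Theta(k)$.

Part (i) needs no regularity, but part (ii) does. Let $e(k)=0$, except that $e(k_i)=\lfloor\frac p2\binom{k_i}2\rfloor$ along a very sparse sequence $k_i$. Take the least $n$ for which $\PP(\X_n\geq k_i)\geq1/2$. Then $\X_n=k_i$ with probability $1/2+o(1)$. Otherwise $\X_n$ is at most the independence number, which is smaller by a constant factor.\\

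Next, we describe the distribution of $\X_n$. Let $Z$ be a standard normal random variable, and set
$$
\sigma_n=\sqrt{pq\tbinom n2},\qquad s_n=\sqrt{\frac n{2\ln n}},\qquad h_j=\sqrt{2pqn\ln(n/j)}.
$$

\begin{theorem}
Let $e(k)$ be a sequence of non-negative integers.
\begin{enumerate}
\item[(i)] For every constant $x>0$,
$$
\PP(n-\X_n\leq xs_n)=\PP\bigl(\exists j\in\{1,\ldots,\lfloor xs_n\rfloor\}:\ |\sigma_nZ-f(n-j)|\leq jh_j\bigr)+o(1).
$$
Under (\ref{smooth}), the right side equals $\PP(|Z-f(n)/\sigma_n|\leq x)+o(1)$. In particular, if $f(k)=o(k)$, then $(n-\X_n)/s_n$ converges in distribution to $|Z|$.
\item[(ii)] Let $|f(k)|/k\to\infty$ and $\max_{0\leq j\leq\sqrt k}|f(k)-f(k-j)|=o(k)$. Then there is a sequence $m=m(n)=o(n)$ with $mh_m\sim|f(n)|$ such that
$$
\frac{n-m-\X_n}{\frac12\sqrt{n/\ln(n/m)}}\to Z\quad\text{in distribution.}
$$
\end{enumerate}
\label{th_limit}
\end{theorem}

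{\it Remark.} For $f(k)=O(k)$, part (i) implies both results of~\cite{BZ} quoted above. Part (ii) applies to $f(k)=ck^\beta+O(1)$ with $c\neq0$ and $1<\beta<3/2$, where it gives normal fluctuations on the scale $\sqrt{n/((6-4\beta)\ln n)}$. We do not determine the size of the fluctuations when $|f(k)|$ has order between $k^{3/2}$ and $k^{3/2}\sqrt{\ln k}$.\\

Both theorems rely on a description of the set $S_k$ of sizes (numbers of edges) of induced $k$-vertex subgraphs of $G(n,p)$. Let $L_k=\min S_k$ and $M_k=\max S_k$, and let $\mu_k$ be the largest number of consecutive integers in $S_k$. Alon and Kostochka~\cite{AK} proved that a.a.s.\ $\mu_k=\Omega(k^{3/2})$ for $p=1/2$ and $k\leq10^{-3}n$. Balogh and Zhukovskii~\cite{BZ} found $\mu_k$ up to a constant factor for $k\geq\varepsilon n$. For smaller $k$, their bounds differ by a factor $\sqrt{\ln(n/k)}$. We show that $S_k$ has no gaps, except near its ends. Set
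$$
\Lambda(m)=1+\ln\frac nm,\qquad w_k=\sqrt{k\,\Lambda(\min\{k,n-k\})}.
$$

\begin{theorem}
There are constants $c,C>0$ such that a.a.s.
\begin{enumerate}
\item[(i)] for every $1\leq k\leq n-1$, the set $S_k$ contains all integers from $[L_k+Cw_k,\,M_k-Cw_k]$;
\item[(ii)] for every $\ln n\leq k\leq n-C$,
$$
c\min\{k,n-k\}w_k\leq\mu_k\leq M_k-L_k+1\leq C\min\{k,n-k\}w_k.
$$
\end{enumerate}
\label{th_interval}
\end{theorem}

Part (ii) closes the gap left in~\cite{BZ}. Part (i) lets us find the constant factor as well. For $y\in[0,1]$, let $D(y)=y\ln\frac yp+(1-y)\ln\frac{1-y}q$. For $\rho\in(0,1)$ and independent standard normal $z_{uv}$, let
\begin{equation}
\mathcal P(\rho)=\lim_{n\to\infty}n^{-3/2}\,\EE\max_{U\subset[n],\,|U|=\lfloor\rho n\rfloor}\ \sum_{\{u,v\}\subset U}z_{uv}.
\label{parisi}
\end{equation}
This is a spin glass ground state energy (see~\cite{GJS} for a variational formula). We check below that the limit exists and is positive.

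\begin{theorem}
Let $k=k(n)$. The following relations hold in probability.
\begin{enumerate}
\item[(i)] If $1\ll k\ll n$, then $\mu_k\sim(\gamma^+-\gamma^-)\binom k2$, where $[\gamma^-,\gamma^+]$ is the set of all $y\in[0,1]$ with $\binom k2D(y)\leq\ln\binom nk$. In particular, $\mu_k\sim2k\sqrt{pqk\ln(n/k)}$ when $\ln n\ll k\ll n$.
\item[(ii)] If $k/n\to\rho\in(0,1)$, then $\mu_k\sim2\sqrt{pq}\,\mathcal P(\rho)n^{3/2}$.
\item[(iii)] If $k=n-m$ with $1\leq m\ll n$, then $\mu_k\sim2\sqrt{m(2m-1)pqn\ln(n/m)}$.
\end{enumerate}
\label{th_mu}
\end{theorem}

For constant $m$ we have $M_{n-m}-L_{n-m}\sim2mh_m$ by Claim~\ref{cl_slope} below. So part (iii) shows that the margin in Theorem~\ref{th_interval}.(i) cannot be replaced by $o(w_k)$ for all $k$. We do not claim that it is optimal for each individual $k$.\\

Several ingredients come from earlier work. Approaching a prescribed size in coarse steps and then correcting it with a few vertices is the scheme of~\cite{BZ}. Counting `flat' subgraphs in the second moment is an idea of~\cite{BBSV}, applied to polynomially large $k$ by Gamarnik and Zadik~\cite{GZ}. The asymptotics of $M_k$ are known for $k=\Theta(\ln n)$ from~\cite{BBSV}, and for $p=1/2$, $k=n^\alpha$ from El Cheairi and Gamarnik~\cite{EG}. The latter combine the second moment with Talagrand's inequality, as we do. The new point in Theorem~\ref{th_mu} is the passage from the extreme sizes to full intervals. Finally, Heckel~\cite{Heckel} disproved concentration of the chromatic number by comparing different values of $n$, and we follow this general strategy with different couplings.

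\section{Preliminaries}
\label{sec:pre}

Implicit constants may depend on $p$, and $n$ is always assumed to be large.

\subsection{Concentration inequalities}

Let $\xi\sim\mathrm{Bin}(N,p)$ and $b(N,x)=\PP(\xi=x)$. For integers $0\leq x\leq N$ and for $y\in[0,1]$,
\begin{equation}
\frac{\exp[-ND(x/N)]}{\sqrt{2N}}\leq b(N,x)\leq\exp[-ND(x/N)],\qquad 2(y-p)^2\leq D(y)\leq\frac{(y-p)^2}{pq}.
\label{binomial}
\end{equation}
The upper bound on $b(N,x)$ also holds for the whole tail beyond $x$. We use $b(N,x)=O(N^{-1/2})$, the DeMoivre--Laplace and Berry--Esseen theorems, and Bernstein's inequality
$$
\PP(|\xi-Np|\geq t)\leq2\exp\left[-\frac{t^2}{2(Npq+t/3)}\right].
$$
If $\xi_i$ are independent Bernoulli random variables, then Hoeffding's inequality~\cite{Hoeffding} gives $\PP(\sum c_i(\xi_i-\EE\xi_i)\geq t)\leq\exp(-2t^2/\sum c_i^2)$. With $c_i=\pm1$ all equal, the same bound holds for sampling without replacement. Finally, let $T$ be a maximum of sums, each consisting of at most $N$ of the variables $\pm(\xi_i-p)$ with distinct indices. By Talagrand's inequality for convex Lipschitz functions~\cite{Talagrand},
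\begin{equation}
\PP(|T-\mathrm{median}(T)|\geq t)\leq4\exp[-t^2/(4N)].
\label{talagrand}
\end{equation}

\subsection{Graph notation}

Let $G=G(n,p)$ have vertex set $V=[n]$. For $U\subset V$, let $e[U]$ be the number of edges inside $U$, and let $\delta(U)$ be the number of edges with at least one end in $U$. Let $d_U(v)$ be the number of neighbours of $v$ in $U$, and let $d(v)=d_V(v)$. A bar means that we subtract the expectation computed for fixed arguments; for example, $\bar e[U]=e[U]-p\binom{|U|}2$. Set
$$
\Xi=\bar e[V],\qquad T_j^{\pm}=\max_{|W|=j}\left(\pm\bar\delta(W)\right).
$$
Since $\bar e[V\setminus W]=\Xi-\bar\delta(W)$, we have
\begin{equation}
M_{n-j}-e(n-j)=\Xi+T_j^--f(n-j),\qquad L_{n-j}-e(n-j)=\Xi-T_j^+-f(n-j).
\label{ends}
\end{equation}

\subsection{Degrees in random graphs}

The function $m\Lambda(m)$ increases on $[1,n]$, and $V$ has at most $\exp[m\Lambda(m)]$ subsets of size at most $m$.

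\begin{claim}
A.a.s., for every $m\in[n]$, all $X,W\subset V$ of size at most $m$, and $Y\in\{W,V\setminus W\}$,
$$
\sum_{v\in X}|\bar d_Y(v)|\leq2\sqrt{|X|\,|Y|\,m\Lambda(m)}.
$$
\label{cl_disc}
\end{claim}

{\it Proof.} Fix $X$, $Y$ and signs. The sum $\sum_{v\in X}\pm\bar d_Y(v)$ is a linear form in the centred edge indicators, and its squared coefficients add up to at most $2|X||Y|$. So it exceeds the stated bound with probability at most $\exp[-4m\Lambda(m)]$. There are at most $2\exp[3m\Lambda(m)]$ choices, and $\sum_m\exp[-m\Lambda(m)]\to0$. $\Box$\\

In particular, a.a.s.\ every non-empty $X\subset V$ satisfies
\begin{equation}
|\bar e[X]|\leq|X|\sqrt{|X|\Lambda(|X|)},\qquad|\bar\delta(X)|\leq3|X|\sqrt{n\Lambda(|X|)}.
\label{crude}
\end{equation}
On this event, $e(n-j)\in S_{n-j}$ forces $|\Xi-f(n-j)|\leq3j\sqrt{n\Lambda(1)}$. Since $\Xi$ takes each value with probability $O(1/n)$, a union bound over $0\leq j\leq n^{1/5}$ shows that, for every sequence $e$,
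\begin{equation}
\PP(\X_n\geq n-n^{1/5})=o(1).
\label{not_top}
\end{equation}

\begin{claim}
Let $m=o(n)$. A.a.s., uniformly in $1\leq j\leq m$,
$$
T_j^\pm=(1+o(1))jh_j,\qquad T_{j+1}^\pm-T_j^\pm=(1+o(1))h_j.
$$
\label{cl_slope}
\end{claim}

{\it Proof.} We treat $T_j=T_j^+$; the other sign is analogous. Fix $\varepsilon\in(0,1/2)$. By Bernstein's inequality, $\PP(T_j>(1+\varepsilon)jh_j)\leq2(j/n)^{\varepsilon j}$. So a.a.s.\ $T_j\leq(1+\varepsilon)jh_j$ for all $j\leq m+1$.

Let $W$ attain $T_{j+1}$. Removing $v\in W$ decreases $\bar\delta(W)$ by $\bar d_{V\setminus W}(v)$, and these numbers add up to $T_{j+1}-\bar e[W]$. By (\ref{crude}),
$$
T_{j+1}-T_j\leq\frac{T_{j+1}-\bar e[W]}{j+1}\leq(1+\varepsilon+o(1))h_j.
$$

For the lower bounds, let $Y_j$ count the vertices with $\bar d(v)\geq(1-\varepsilon)h_j$. A given vertex is counted with probability $\pi=(j/n)^{(1-\varepsilon)^2+o(1)}$, so $\EE Y_j\geq j(n/j)^\varepsilon$. If $x$ is the least counted degree, then the covariance of two indicators is $pq\,b(n-2,x-1)^2=O(\pi^2\ln n/n)$. Chebyshev's inequality gives
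$$
\PP(Y_j<\EE Y_j/2)=O(1/\EE Y_j+\ln n/n).
$$
Summing over powers of two and using the monotonicity of $Y_j$, we get that a.a.s.\ $Y_j\geq2j$ for all $j\leq m$.

Now let $W$ attain $T_j$. There are $j$ counted vertices outside $W$. By Claim~\ref{cl_disc}, one of them has $|\bar d_W(v)|\leq2\sqrt{j\Lambda(j)}=o(h_j)$. Adding it to $W$ increases $\bar\delta$ by $\bar d(v)-\bar d_W(v)$. Hence $T_{j+1}-T_j\geq(1-2\varepsilon)h_j$. Since $T_1\geq(1-\varepsilon)h_1$ and $h_j$ decreases, we also get $T_j\geq(1-2\varepsilon)jh_j$. $\Box$

\section{Proof of Theorem~\ref{th_threshold}}

In this section and the next we use Theorem~\ref{th_interval}. Its proof, in Section~\ref{sec:interval}, depends only on Section~\ref{sec:pre}.

In Section~\ref{sec:non} we show that concentration in an interval of constant length forces $\X_n=n^{o(1)}$. For subgraphs this small, the first moment gives the right answer, by the following claim. This yields 2-point concentration in Section~\ref{sec:two}. The claim is proved in Section~\ref{sec:second}.

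\begin{claim}
There is $c_1>0$ with the following property. Let $k=k(n)\to\infty$, $k\leq n/2$, and let $x=x(n)$ be an integer with $\lambda:=\binom nkb\left(\binom k2,x\right)\geq1$. Then
\begin{enumerate}
\item[(a)] $\PP(x\in S_k)\geq\exp[-O(k)]$;
\item[(b)] if $k\leq n^{c_1}$ and $\lambda\to\infty$, then a.a.s.\ $x\in S_k$.
\end{enumerate}
\label{cl_second}
\end{claim}

\subsection{Non-concentration}
\label{sec:non}

Suppose that a.a.s.\ $a_n\leq\X_n\leq a_n+r$, where $r\geq1$ and $0\leq a_n\leq n$ are integers. Fix an integer $A\geq r$. For $n$ with $a_n\geq10A$, set
$$
t=\lceil An/a_n\rceil\leq 2An/a_n\leq n/5,\qquad n'=n-t.
$$
We first prove that
\begin{equation}
\PP(\X_{n'}\geq a_n)\geq\exp(-6A)-o(1).
\label{descent}
\end{equation}
A.a.s.\ there is a set $U\subset V$ of size $k\in[a_n,a_n+r]$ with $e[U]=e(k)$. Choose one by a fixed rule. Let $R$ be a uniformly random $t$-subset of $V$, independent of $G$. Then $G'=G-R$ is distributed as $G(n',p)$.

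\subsubsection{$a_n\leq n/2$}

Here $k/n'\leq1.375\,a_n/n<0.7$. So $R$ misses $U$ with probability at least $(1-k/n')^t\geq\exp(-2kt/n')\geq\exp(-6A)$, and (\ref{descent}) follows.

\subsubsection{$a_n>n/2$}

Here $t\leq2A$, and by (\ref{not_top}) we may assume that $k\leq n-n^{1/5}$. Claim~\ref{cl_disc} gives
$$
\sum_{v\in V}|\bar d_U(v)|\leq2n^{3/2},\qquad\sum_{v\notin U}|\bar d_U(v)|\leq2(n-k)\sqrt{n\Lambda(1)}.
$$
So a.a.s.\ all vertices of $R$, and at least half of the vertices outside $U$, satisfy $|\bar d_U(v)|\leq n^{0.55}$. Replace the vertices of $U\cap R$ by such vertices from outside $U\cup R$. We obtain a $k$-set in $G'$ whose number of edges is within $n^{0.6}$ of $e(k)$. By this and Theorem~\ref{th_interval}.(ii), a.a.s.
$$
L_k(G')-n^{0.6}\leq e(k)\leq M_k(G')+n^{0.6},\qquad M_k(G')-L_k(G')\geq n^{0.69}.
$$

Obtain $G^+$ from $G'$ by adding each missing edge independently with probability $n^{-4/3}$. Obtain $G^-$ by deleting each edge with the same probability. These are binomial random graphs with edge probabilities $p+O(n^{-4/3})$. Their relative entropy with respect to $G(n',p)$ is $O(n^{-2/3})$, so they are at total variation distance $o(1)$ from it. In particular, Theorem~\ref{th_interval} holds for $G^\pm$.

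Suppose that $e(k)$ is at least the midpoint of $[L_k(G'),M_k(G')]$. A.a.s.\ at most $n^{2/3}$ edges are added in total. By (\ref{crude}), a densest $k$-set of $G'$ has $\Omega(n^2)$ non-edges, so a.a.s.\ it receives $\Omega(n^{2/3})$ new edges. Therefore
$$
L_k(G^+)+n^{0.6}\leq e(k)\leq M_k(G^+)-n^{0.6},
$$
and $e(k)\in S_k(G^+)$ by Theorem~\ref{th_interval}.(i). If $e(k)$ is below the midpoint, the same argument gives $e(k)\in S_k(G^-)$. Hence $2\PP(\X_{n'}\geq a_n)\geq1-o(1)$, which proves (\ref{descent}).

\subsubsection{Comparing the growth rates}

By (\ref{descent}) and the assumed concentration, there is $n_0$ such that $a_{n'}\geq a_n-r$ whenever $n\geq n_0$ and $a_n\geq10A$. For such $n$ we have $\ln(a_n/a_{n'})\leq2r/a_n$ and $\ln(n/n')\geq A/a_n$. Thus
$$
a_nn^{-2r/A}\leq a_{n'}(n')^{-2r/A}.
$$
Iterating until $n<n_0$ or $a_n<10A$, we get $a_n\leq\max\{n_0,10A\}\,n^{2r/A}$. Since $A$ is arbitrary, $a_n\leq n^{o(1)}$.

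On the other hand, the hypothesis of (i) and (\ref{binomial}) give a constant $C'$ and infinitely many $k$ with $I(k)\leq C'k\ln k$. Fix an integer $B\geq\max\{C'+2,1/c_1\}$, and let $n=k^B$ for these $k$. Then $\binom nk\exp[-I(k)]\geq k^k\to\infty$. By Claim~\ref{cl_second}.(b), a.a.s.\ $\X_n\geq n^{1/B}$ along this subsequence. This contradiction proves Theorem~\ref{th_threshold}.(i).

\subsection{Two-point concentration}
\label{sec:two}

Assume that $\omega_k\to\infty$. Then $I(k)/(k\ln k)\to\infty$. Let $\lambda_k=\binom nk\exp[-I(k)]$ be the expected number of $k$-sets spanning $e(k)$ edges. Since $\frac1k\ln\binom nk$ decreases in $k$,
\begin{equation}
\frac{\ln\lambda_{k+1}}{k+1}\leq\frac{\ln\lambda_k}k-\frac{\omega_k}k.
\label{drop}
\end{equation}
Let $k_0$ be the largest $k$ with $\lambda_k\geq1$. Then $k_0\to\infty$, and $k_0=n^{o(1)}$ because $I(k_0)\leq k_0\ln n$. Set $\omega=\min_{k\geq k_0-1}\omega_k\to\infty$.

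By (\ref{drop}), $\ln\lambda_{k_0-1}\geq\omega$, and $\ln\lambda_k\leq-(k-k_0-1)\omega$ for $k\geq k_0+2$. So Claim~\ref{cl_second}.(b) and Markov's inequality show that a.a.s.\ $|\X_n-k_0|\leq1$. If $\ln\lambda_{k_0}\geq\omega/2$, then a.a.s.\ $\X_n\geq k_0$. Otherwise (\ref{drop}) gives $\ln\lambda_{k_0+1}\leq-\omega/2$, and a.a.s.\ $\X_n\leq k_0$. This proves (ii).\\

For (iii), if $u$ is bounded we apply (i). Otherwise $u$ is eventually non-decreasing and tends to infinity, and we check that $\omega_k\to\infty$. Set
$$
x_k=\frac{2u(k)\sqrt{k\ln k}}{k-1}=o\left(\frac1{\ln k}\right),\qquad D_k=D(p\pm x_k)=\Theta\left(\frac{u(k)^2\ln k}k\right).
$$
By Stirling's formula, $I(k)=\binom k2D_k+\ln k+\mathrm{const}+o(1)$. Hence $\omega_k=\frac k2\bigl(kD_{k+1}-(k-1)D_k\bigr)+o(1)$. The monotonicity of $u$ gives $x_{k+1}\geq\theta x_k$, where
$$
\theta^2=\frac{(k+1)\ln(k+1)}{k\ln k}\cdot\frac{(k-1)^2}{k^2}=1-\frac1k+\frac{1+o(1)}{k\ln k}.
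$$
The function $D(p+x)/x^2$ is smooth and positive near $0$, so $D_{k+1}\geq\theta^2D_k(1+O(x_k/k))$. Therefore $kD_{k+1}-(k-1)D_k\geq(1+o(1))D_k/\ln k$, and $\omega_k=\Omega(u(k)^2)$. $\Box$

\subsection{Proof of Claim~\ref{cl_second}}
\label{sec:second}

Let $N=\binom k2$, $\gamma=x/N$ and $\Lambda=\Lambda(k)$. For $1\leq\ell\leq k-1$, set
$$
j=\min\{\ell,k-\ell\},\qquad\eta_j=j(1+\ln(k/j)),\qquad\Delta_j=2\sqrt{jk\eta_j}.
$$
Note that $\max\{j,\ln k\}\leq\eta_j\leq k$ and $\binom k\ell\leq\exp\eta_j$.

Call a $k$-set $U$ {\it flat} if $e[U]=x$ and $|e[A]-\gamma\binom\ell2|\leq\Delta_j$ for every $\ell$ and every $\ell$-set $A\subset U$. Given $e[U]=x$, the variable $e[A]$ is hypergeometric. One of the numbers $\binom\ell2$, $N-\binom\ell2$ is at most $jk$, so the condition on $A$ fails with probability at most $2\exp(-8\eta_j)$. By the union bound, the number $X$ of flat sets has $\EE X=(1-o(1))\lambda$.

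Let $U,U'$ be $k$-sets whose intersection $A$ has size $\ell\in[2,k-1]$. Expose the edges in $U$, and assume that $U$ is flat. Set $\kappa=|D'(\gamma)|$ if $0<\gamma<1$, and $\kappa=0$ otherwise (in which case $e[A]=\gamma\binom\ell2$). By (\ref{binomial}) and the convexity of $D$, the conditional probability that $e[U']=x$ is at most
$$
\exp\left[-\left(N-\tbinom\ell2\right)D(\gamma)+\kappa\Delta_j\right]\leq k\,b(N,x)\exp\left[\tbinom\ell2D(\gamma)+\kappa\Delta_j\right].
$$

Since $\lambda\geq1$, we have $ND(\gamma)\leq\ln\binom nk\leq k\Lambda$. Hence
$$
\tbinom\ell2D(\gamma)\leq(\ell/k)^2\ln\tbinom nk,\qquad(\gamma-p)^2\leq\Lambda/(k-1).
$$
If $p/2\leq\gamma\leq(1+p)/2$, then $\kappa=O(\sqrt{\Lambda/k})$ and $\kappa\Delta_j=O(\sqrt{j\Lambda\eta_j})$. Otherwise $k=O(\Lambda)$ and $\kappa=O(\ln k)$, so $\kappa\Delta_j=O(j\Lambda^{2/3})$. In both cases, $\kappa\Delta_j\leq\frac j4\ln\frac nk+O(\eta_j)$.

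The proportion of $k$-sets $U'$ that meet $U$ in $\ell$ vertices is at most
$$
\binom k\ell\binom{n-\ell}{k-\ell}\Big/\binom nk=\binom k\ell^2\Big/\binom n\ell\leq\exp(2\eta_j)\binom nk^{-\ell/k}.
$$
Moreover, $\frac\ell k(1-\frac\ell k)\ln\binom nk\geq\frac j2\ln\frac nk$. Pairs with $\ell\leq1$ are independent. Altogether,
$$
\frac{\EE X^2}{\lambda^2}\leq1+\frac1\lambda+2\sum_{1\leq j\leq k/2}\exp\left[-\frac j4\ln\frac nk+O(\eta_j)\right].
$$
The right side is always at most $\exp[O(k)]$. If $k\leq n^{c_1}$ and $c_1$ is small, then the $j$th summand is at most $n^{-j/8}$. Both statements now follow from $\PP(X>0)\geq(\EE X)^2/\EE X^2$. $\Box$

\section{Proof of Theorem~\ref{th_limit}}

\subsection{Proof of Theorem~\ref{th_limit}.(i)}

Values $j\leq n^{1/5}$ contribute $o(1)$ to the left side by (\ref{not_top}). They also contribute $o(1)$ to the right side, because the corresponding intervals have total length $o(n)$. For $\theta>0$, let
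$$
A_\theta=\bigcup_{n^{1/5}<j\leq xs_n}\bigl[f(n-j)-\theta jh_j,\ f(n-j)+\theta jh_j\bigr].
$$
Fix $\varepsilon\in(0,1/4)$. In this range $w_{n-j}=o(jh_j)$. So (\ref{ends}), Claim~\ref{cl_slope} and Theorem~\ref{th_interval}.(i) give
$$
\PP(\Xi\in A_{1-\varepsilon})-o(1)\leq\PP(n-\X_n\leq xs_n)\leq\PP(\Xi\in A_{1+\varepsilon})+o(1).
$$
Each $A_\theta$ is a union of $O(\sqrt n)$ intervals, and the Berry--Esseen error for one interval is $O(1/n)$. We may therefore replace $\Xi$ by $\sigma_nZ$.

It remains to compare $A_{1-\varepsilon}$ with $A_{1+\varepsilon}$. If finitely many intervals are dilated about their centres by a factor $\theta\geq1$, the measure of their union grows by a factor at most $\theta$. Indeed, the dilated intervals stay within the dilations of the components of the union. Also, $jh_j$ increases in our range and reaches $(x+o(1))\sigma_n$. Fix $K>0$, and keep only those intervals of $A_{1+\varepsilon}$ that meet $[-K\sigma_n,K\sigma_n]$. They lie in $[-(K+3x)\sigma_n,(K+3x)\sigma_n]$, whence
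$$
\PP(\sigma_nZ\in A_{1+\varepsilon}\setminus A_{1-\varepsilon})\leq\PP(|Z|>K)+O(\varepsilon(K+x)).
$$
Letting $\varepsilon\to0$ and then $K\to\infty$ proves the formula. Under (\ref{smooth}), all the centres equal $f(n)+o(n)$, which gives the remaining statements. $\Box$

\subsection{Proof of Theorem~\ref{th_limit}.(ii)}

The hypothesis gives, uniformly in $0\leq i\leq j\leq n/2$,
\begin{equation}
f(n-i)-f(n-j)=o(n+(j-i)\sqrt n).
\label{lipschitz}
\end{equation}
It follows that $f(n)=o(n^{3/2})$ and that $f$ eventually has constant sign. We assume $f>0$; the other case is symmetric.

Choose $\bar m=o(n)$ with $\bar m\sqrt n\gg f(n)$, and apply Claim~\ref{cl_slope} to $j\leq2\bar m$. Let $t_j$ be a median of $T_j^-$. Then $t_j\sim jh_j$, and $T_j^-=t_j+o_{\PP}(n)$ by (\ref{talagrand}). Here $o_{\PP}(n)$ denotes a term that tends to $0$ in probability after division by $n$.

Let $m$ be the least $j\geq1$ with $t_j\geq f(n-j)$. By (\ref{lipschitz}), $2\leq m\leq\bar m$. Claim~\ref{cl_slope} gives $t_m-t_{m-1}=o(n)$, so $t_m=f(n-m)+o(n)$ by the minimality of $m$. Since $h_m\gg\sqrt n$, (\ref{lipschitz}) now yields $mh_m\sim f(n)\gg n$. Set
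$$
s=\sigma_n/h_m\sim\tfrac12\sqrt{n/\ln(n/m)},
$$
and note that $s=o(m)$ and $s=o(\sqrt n)$.

Let $Y_j=M_{n-j}-e(n-j)$. By (\ref{ends}), $Y_m=\Xi+o_{\PP}(n)$. Fix $y\in\mathbb R$ and let $j=m+\lfloor ys\rfloor$. By Claim~\ref{cl_slope} and (\ref{lipschitz}),
$$
Y_j=\Xi+y\sigma_n+o_{\PP}(n).
$$
The same two facts show that a.a.s., for all $1\leq i\leq j$,
$$
Y_j-Y_i\geq(1-o(1))(j-i)h_j-o(n+(j-i)\sqrt n)\geq-o(n).
$$
Also, a.a.s.\ $Y_0=\Xi-f(n)<0$ and $L_{n-j}-e(n-j)\leq\Xi-f(n-j)<-n$.

Thus, for every fixed $\varepsilon>0$, a.a.s.\ the following two implications hold. If $\Xi+y\sigma_n<-\varepsilon n$, then $Y_i<0$ for all $i\leq j$, so $n-\X_n>j$. If $\Xi+y\sigma_n>\varepsilon n$, then $e(n-j)\in S_{n-j}$ by Theorem~\ref{th_interval}.(i), so $n-\X_n\leq j$. Since $\Xi/\sigma_n\to Z$ in distribution, we get $\PP(n-\X_n\leq m+ys)\to\PP(Z\leq y)$. $\Box$

\section{Proof of Theorem~\ref{th_interval}}
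\label{sec:interval}

The proof has three steps. In Section~\ref{sec:rich} we show that, for {\it every} set of the relevant size, the other vertices have many different degrees towards it. This already gives the lower bound on $M_k-L_k$. In Section~\ref{sec:local} we deduce that adding a bounded number of vertices to any set produces a full interval of sizes. In Section~\ref{sec:path} we join these intervals along paths that start at the extremal sets.\\

Let $c_0=1/(2\ln(1/\min\{p,q\}))<1$. For $k\leq c_0\ln n$, a.a.s.\ every $k$-vertex graph is an induced subgraph of $G$. To see this, split $V$ into $k$ almost equal parts and embed one vertex into each part in turn. A step fails with probability at most $\exp[-\sqrt n/(2k)]$, and there are at most $2^{k^2}$ graphs. So $S_k=\{0,\ldots,\binom k2\}$ for these $k$.

From now on, $c_0\ln n\leq k\leq n-1$. We write $m=\min\{k,n-k\}$, $\Lambda=\Lambda(m)$ and $w=w_k$, so that $\sqrt k\leq w=O(k)$. By (\ref{crude}), a.a.s.\ $M_k-L_k=O(mw)$. This is the upper bound in (ii), and it makes (i) trivial for bounded $m$. So we may assume that $m$ exceeds a large constant $m_0$, which is chosen last. Define
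$$
\begin{array}{lll}
\phi(W)=e[W],&g_W(v)=d_W(v)&\text{if }k\leq n/2,\\[2pt]
\phi(W)=\delta(W),&g_W(v)=d_{V\setminus W}(v)&\text{if }k>n/2.
\end{array}
$$
The set of values of $\phi$ on $m$-sets is $S_k$ or a reflection of $S_k$. We call $g_W(v)$ the {\it gain} of $v$. For $H\subset V\setminus W$,
\begin{equation}
\phi(W\cup H)=\phi(W)+\sum_{v\in H}g_W(v)\pm e[H],
\label{adding}
\end{equation}
with the plus sign when $k\leq n/2$ and the minus sign otherwise. The same identity holds with bars. For $v\in W$ we have $\bar g_W(v)=\bar g_{W\setminus\{v\}}(v)$. By Claim~\ref{cl_disc} and (\ref{crude}), a.a.s., for all $k$ and all $W,X$ of size at most $m$,
\begin{equation}
\sum_{v\in X}|\bar g_W(v)|\leq3\sqrt{|X|m}\,w,\qquad|\bar e[X]|\leq|X|w.
\label{gains}
\end{equation}

\subsection{Many different gains}
\label{sec:rich}

Set $\nu=\frac n{10}\exp(-\Lambda/20)$, and note that $\nu\geq\max\{m/11,n^{0.94}\}$.

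\begin{claim}
There are constants $\varepsilon>0$ and $K\geq17$ such that a.a.s.\ the following holds for all $k$. For every $W$ with $m/2\leq|W|\leq m$ and every set $Q$ of at most $\varepsilon w$ integers, at least $\nu$ vertices $v\notin W$ satisfy $|\bar g_W(v)|\leq Kw$ and $g_W(v)\notin Q$.
\label{cl_rich}
\end{claim}

{\it Proof.} Fix $k$, $W$ and $Q\subset\{0,\ldots,n\}$, and call a vertex as in the statement {\it good}. If $k\leq n/2$, the gains of the vertices outside $W$ are independent copies of $\mathrm{Bin}(|W|,p)$.

If $k>n/2$, split $V\setminus W$ into fixed halves $B_0,B_1$ with $0\leq|B_0|-|B_1|\leq1$, and expose the edges inside $B_0$. On the event of Claim~\ref{cl_disc} we have $\sum_{v\in B_0}|\bar d_{B_0}(v)|\leq2|B_0|\sqrt n$. So we need only consider outcomes in which at least $n/5$ vertices of $B_0$ satisfy $|\bar d_{B_0}(v)|\leq10\sqrt n\leq15w$. The degrees of these vertices into $B_1$ are still independent.

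In both cases we have $\lceil n/5\rceil$ vertices with $g_W(v)=y_v+\xi_v$. Here the $y_v$ are fixed, the $\xi_v\sim\mathrm{Bin}(N,p)$ are independent, and $k/3\leq N\leq k$. The vertex $v$ is good whenever $|\xi_v-Np|\leq(K-15)w$ and $\xi_v\notin Q-y_v$.

By (\ref{binomial}) and $w=O(k)$, there is a constant $\varepsilon_1\in(0,1)$ such that $b(N,x)\geq(2k)^{-1/2}\exp(-\Lambda/40)$ for every integer $x$ with $|x-Np|\leq\varepsilon_1w+1$. If $\varepsilon\leq\varepsilon_1$, at least $\varepsilon_1w$ of these integers lie outside $Q-y_v$. So $v$ is good with probability at least $\varepsilon_1\sqrt{\Lambda/2}\exp(-\Lambda/40)$.

Choose a constant $\Lambda_0$ such that, for $\Lambda\geq\Lambda_0$, this probability is at least $\exp(-\Lambda/20)$, and $m\Lambda=n\Lambda\exp(1-\Lambda)\leq\nu/8$. For such $\Lambda$, the expected number of good vertices is at least $2\nu$. By the Chernoff bound, there are fewer than $\nu$ of them with probability at most $\exp(-\nu/4)\leq\exp(-m\Lambda-\nu/8)$.

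For $\Lambda<\Lambda_0$, a vertex fails to be good with probability $O(\varepsilon\sqrt{\Lambda_0}+(K-15)^{-2})$. Choose $\varepsilon$ and $K$ to make this at most $\exp(-40)$. Then fewer than $n/10$ vertices are good with probability at most $2^n\exp(-4n)\leq\exp(-m\Lambda-n)$.

There are at most $\exp(m\Lambda)$ choices of $W$ and at most $\exp(n^{0.6})$ choices of $k$ and $Q$. The union bound finishes the proof. $\Box$\\

We now bound $M_k-L_k$ from below. Let $\eta\leq1/22$ be a small positive constant, let $m'=\lfloor\eta m\rfloor$, and take any $W$ of size $m-m'$. Let $X^-$ and $X^+$ consist of the $m'$ vertices outside $W$ with the smallest and the largest gains, respectively. Let $y$ be the largest gain in $X^-$.

Apply Claim~\ref{cl_rich} to $Q=\{y,\ldots,y+\lfloor\varepsilon w\rfloor-1\}$. At least $m/11-m'\geq m'$ vertices have gain at least $y+\lfloor\varepsilon w\rfloor$. By (\ref{adding}) and (\ref{crude}),
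$$
\phi(W\cup X^+)-\phi(W\cup X^-)\geq m'\left(\lfloor\varepsilon w\rfloor-2\sqrt{m'\Lambda(m')}\right).
$$
Since $m'\Lambda(m')\leq\eta(1+\ln(1/\eta))w^2$, the right side is at least $m'\varepsilon w/2$ when $\eta$ is small. So there is a constant $c_2\in(0,1)$ such that a.a.s., for all $k$ under consideration,
\begin{equation}
M_k-L_k\geq c_2mw.
\label{range}
\end{equation}

\subsection{Local intervals}
\label{sec:local}

\begin{claim}
For every constant $K'>0$ there is an integer $r$ such that a.a.s.\ the following holds for all $k$ with $m\geq2r$. One can assign to every $(m-r)$-set $W$ a non-empty interval of integers $J(W)$ so that
\begin{enumerate}
\item[(a)] every element of $J(W)$ equals $\phi(U)$ for an $m$-set $U$ with $\bar\phi(U)=\bar\phi(W)+O(w)$;
\item[(b)] if $|W\setminus W'|\leq1$ and $|\phi(W)-\phi(W')|\leq K'w$, then $J(W)\cap J(W')\neq\varnothing$.
\end{enumerate}
\label{cl_local}
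\end{claim}

{\it Proof.} Let $Q(W)$ be the set of integers that occur as the gain of at least $n^{1/3}$ vertices $v\notin W$ with $|\bar g_W(v)|\leq Kw$. Define $Q^*(W)\supset Q(W)$ in the same way, with $n^{1/4}$ and $Kw+1$ in place of $n^{1/3}$ and $Kw$. Since $(2Kw+1)n^{1/3}<\nu$, Claim~\ref{cl_rich} gives $|Q(W)|>\varepsilon w$.

{\it Sums of gains.} Let $a^*$ and $b^*$ be the least and the greatest elements of $Q^*=Q^*(W)$. Let $\ell=b^*-a^*\leq3Kw$, $d=\gcd(Q^*-a^*)$ and $r_0=\lceil7K/\varepsilon\rceil$. The image $A$ of $Q^*-a^*$ in $\mathbb Z/\ell\mathbb Z$ contains $0$ and generates $\Gamma=d\mathbb Z/\ell\mathbb Z$. It has $|Q^*|-1\geq2\ell/r_0$ elements; in particular, $d\leq r_0$.

We claim that the $r_0$-fold sumset $r_0A$ equals $\Gamma$. Let $\Gamma_0$ be its stabilizer. Kneser's theorem (see~\cite[Chapter 4]{Nathanson}) states that
$$
|r_0A|\geq r_0|A+\Gamma_0|-(r_0-1)|\Gamma_0|.
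$$
If $\Gamma_0\neq\Gamma$, then $|A+\Gamma_0|\geq2|\Gamma_0|$, and so $|r_0A|>r_0|A|/2\geq\ell$, which is impossible.

Thus every multiple of $d$ is congruent modulo $\ell$ to a sum of $r_0$ elements of $Q^*-a^*$, and this sum lies in $[0,r_0\ell]$. Let $r\geq2r_0+1$. Adding copies of $0$ and $\ell$, we see that every multiple of $d$ in $[r_0\ell,(r-r_0)\ell]$ is a sum of $r$ elements of $Q^*-a^*$.

{\it Correcting the residue.} Let $y_1,\ldots,y_r\in Q^*$, and let $F$ be any graph on $[r]$. We find distinct vertices $v_1,\ldots,v_r\notin W$ with $g_W(v_i)=y_i$ that induce $F$. Start with disjoint candidate sets of size $\lfloor n^{1/4}/r\rfloor$ having the required gains.

By Claim~\ref{cl_disc}, for every $Y$ with $|Y|\geq n^{1/5}$, at most $n^{1/5}$ vertices outside $Y$ have fewer than $pq|Y|/2$ neighbours or fewer than $pq|Y|/2$ non-neighbours in $Y$. So we can choose the $v_i$ one at a time, avoiding these exceptional vertices for all later candidate sets. After each choice we restrict the later sets to the neighbours or non-neighbours of $v_i$, as prescribed by $F$. They shrink only by constant factors, so the process succeeds.

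Hence $e[H]$ in (\ref{adding}) can be any of $0,\ldots,d-1$, whatever the gains are. With $K''=(3K+1)r_0$, property (a) therefore holds for
$$
J(W)=\mathbb Z\cap\bigl[\phi(W)+ra^*+K''w,\ \phi(W)+rb^*-K''w\bigr].
$$

{\it Overlaps.} Let $W,W'$ be as in (b), and let $a,b$ be the least and the greatest elements of $Q(W)$. Then $b-a\geq\varepsilon w-1$. The gain of a vertex outside $W\cup W'$ changes by at most $1$ when we pass from $W$ to $W'$. By the pigeonhole principle, $Q^*(W')$ has an element within distance $1$ of $a$ and an element within distance $1$ of $b$. So, if $r\geq4(K'+K'')/\varepsilon$, the integer $\phi(W)+\lfloor r(a+b)/2\rfloor$ belongs to both $J(W)$ and $J(W')$. Taking $W'=W$ shows that $J(W)$ is non-empty. $\Box$

\subsection{Joining the intervals}
\label{sec:path}

Set $\zeta=(c_2/32)^2$, and apply Claim~\ref{cl_local} with $K'=7/\sqrt\zeta$. Let $\phi^-$ and $\phi^+$ be the minimum and the maximum of $\bar\phi$ over $m$-sets. By (\ref{range}), $R:=\phi^+-\phi^-\geq c_2mw$.

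By (\ref{gains}), every $W$ with $m/2\leq|W|\leq m$ contains a vertex with $|\bar g_W(v)|\leq5w$. Removing $r$ such vertices in turn from the two extremal sets, we get $(m-r)$-sets $W^\pm$ with $|\bar\phi(W^\pm)-\phi^\pm|\leq5rw$.

Start from $W=W^-$. While $|W\setminus W^+|\geq\zeta m$, use (\ref{gains}) to choose $u\in W\setminus W^+$ and $v\in W^+\setminus W$ with $|\bar g_W(u)|,|\bar g_W(v)|\leq3w/\sqrt\zeta$, and replace $u$ by $v$. Each step changes $\phi$ by at most $6w/\sqrt\zeta+1\leq K'w$. So consecutive intervals $J(W)$ intersect, and their union is a single interval of values of $\phi$.

When the process stops, both $W$ and $W^+$ arise from $W\cap W^+$ by adding fewer than $\zeta m$ vertices. By (\ref{adding}) and (\ref{gains}),
$$
|\bar\phi(W)-\bar\phi(W^+)|\leq8\sqrt\zeta\,mw\leq R/4.
$$
After centring, our interval therefore extends from $\phi^-+O(w)$ to at least $\phi^+-R/4-O(w)$. If $m_0$ is large, the latter number exceeds the midpoint $\phi^-+R/2$. The same process, run from $W^+$ towards $W^-$, covers the values from the midpoint to $\phi^+-O(w)$. This proves (i). The lower bound in (ii) follows from (i) and (\ref{range}). $\Box$

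\section{Proof of Theorem~\ref{th_mu}}

By Theorem~\ref{th_interval}.(i), a.a.s.\ $\mu_k=M_k-L_k+O(w_k)$. Unless $n-k$ is bounded, it is thus enough to find $M_k$ and $L_k$. We pass to subsequences where convenient.

\subsection{$k=o(n)$}

Let $N=\binom k2$. If $k\leq c_0\ln n$, then $[\gamma^-,\gamma^+]=[0,1]$ and a.a.s.\ $\mu_k=N+1$.

Otherwise, (\ref{binomial}) gives $R:=(\gamma^+-p)N=\Theta(k\sqrt{k\Lambda(k)})$, which is much larger than both $k^{3/2}$ and $w_k$. Fix $\varepsilon\in(0,1)$. If $\gamma^+=1$, then $M_k\leq pN+R$ trivially. If $\gamma^+<1$, then the convexity of $D$ and the union bound give $\PP(M_k>pN+(1+\varepsilon)R)\leq\binom nk^{-\varepsilon}$.

For $x=\lfloor pN+(1-\varepsilon)R\rfloor$, convexity and (\ref{binomial}) give $\binom nkb(N,x)\geq\binom nk^\varepsilon/k\geq1$. By Claim~\ref{cl_second}.(a), $\PP(M_k\geq x)\geq\exp[-O(k)]$. Applying (\ref{talagrand}), we find that the median of $M_k$ is at least $x-O(k^{3/2})$, and then that a.a.s.\ $M_k\geq x-O(k^{3/2})$.

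So $M_k-pN\sim(\gamma^+-p)N$ in probability. In the same way, $pN-L_k\sim(p-\gamma^-)N$. The formula for $k\gg\ln n$ follows from $D(y)\sim(y-p)^2/(2pq)$ as $y\to p$.

\subsection{$k\sim\rho n$}

We include the standard argument for completeness. The existence of the limit follows Guerra and Toninelli~\cite{GT}. Let
$$
\Psi(n,k)=\EE\max_{|U|=k}\Bigl(\sum_{\{u,v\}\subset U}z_{uv}+2^{-1/2}\sum_{u\in U}z_{uu}\Bigr).
$$
The independent standard normal terms $z_{uu}$ change the expectation by $O(n)$, and they make the covariance of the process equal to $|U\cap U'|^2/2$.

Split a ground set of size $n_1+n_2$ into parts of sizes $n_1,n_2$, and consider the sets having $k_i$ elements in the $i$th part. We have
$$
\frac{(a_1+a_2)^2}{k_1+k_2}\leq\frac{a_1^2}{k_1}+\frac{a_2^2}{k_2},
$$
with equality when $a_i=k_i$. So Slepian's lemma shows that $\Psi(n,k)/\sqrt k$ is superadditive in $(n,k)$. Since $\Psi(n,k)=O(n^{3/2})$, Fekete's lemma gives the limit (\ref{parisi}) for rational $\rho$, along those $n$ for which $\rho n$ is an integer.

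Changing $n$ and $k$ by at most $t\leq n$ changes $\Psi$ by $O(n\sqrt t)$. Indeed, the difference is bounded by the expected maximum of $2^{O(n)}$ centred normal variables of variance $O(tn)$. Hence the limit exists for every $\rho$, and $\Psi(n,k)=(\mathcal P(\rho)+o(1))n^{3/2}$ whenever $k/n\to\rho$.

To return to $G$, replace the maximum over $U$ by $\beta^{-1}\ln\sum_U\exp(\beta\,\cdot)$. This changes it by at most $n/\beta$, and the new function has third partial derivatives $O(\beta^2)$. Replace the $z_{uv}$, one at a time, by the centred edge indicators divided by $\pm\sqrt{pq}$. The first two moments agree, so by Taylor's formula the expectation changes by $O(n^2\beta^2)$ in total.

With $\beta=n^{-1/3}$, we get that both $\EE M_k-p\binom k2$ and $p\binom k2-\EE L_k$ equal $\sqrt{pq}\,\Psi(n,k)+O(n^{4/3})$. By (\ref{talagrand}), $M_k$ and $L_k$ fluctuate by $O(n)$ in probability. Finally, $\mathcal P(\rho)>0$ by (\ref{range}). This proves (ii).

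\subsection{$k=n-m$, $m=o(n)$}

If $m\to\infty$, the result follows from (\ref{ends}) and Claim~\ref{cl_slope}, since $w_k=O(h_m)$. So let $m$ be fixed. Set $\tau=\sqrt{m(2m-1)pqn\ln n}$ and fix $\varepsilon\in(0,1)$. We study the values of $\delta(W)$ on $m$-sets $W$.

The expected number of $m$-sets with $|\bar\delta(W)|>(1+\varepsilon)\tau$ is at most $n^{m-(1+\varepsilon)^2(m-1/2)+o(1)}=o(\sqrt n)$. So a.a.s.\ $\mu_k\leq2(1+\varepsilon)\tau+\sqrt n+1$.

For the lower bound, fix $B\subset V$ with $|B|=\lfloor n/\ln^2n\rfloor$, and expose the edges inside $B$. A.a.s.\ $|\bar d_B(v)|\leq\sqrt n$ for all $v\in B$; we condition on such an outcome. The degrees of the vertices of $B$ are now independent.

Fix an integer $t$ whose difference $\bar t$ from the unconditional mean of $\delta(W)$ satisfies $|\bar t|\leq(1-\varepsilon)\tau$. Call $v\in B$ {\it suitable} if $|\bar d(v)-\bar t/m|\leq\sqrt n$. By the DeMoivre--Laplace theorem, each suitable degree has probability $n^{-1/2-\theta+o(1)}$, where
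$$
\theta=\frac{\bar t^{\,2}}{2m^2pqn\ln n}\leq(1-\varepsilon)\left(1-\frac1{2m}\right).
$$

Split $B$ into $\lceil\ln n\rceil$ almost equal blocks. Let $X$ count the $m$-sets $W$ of suitable vertices in a given block with $\delta(W)=t$, that is, with $\sum_{v\in W}d(v)=t+e[W]$. For each $W$, there are $\Theta(n^{(m-1)/2})$ degree vectors satisfying these conditions. Hence
$$
\EE X=n^{m(1-\theta)-1/2+o(1)}\geq n^{\varepsilon/2+o(1)}.
$$
Disjoint sets give independent events. For two sets sharing $s$ vertices, $1\leq s<m$, there are $O(n^{(2m-s-2)/2})$ joint degree vectors. So such pairs contribute at most
$$
n^{(2m-s)(1-\theta)-1+o(1)}=(\EE X)^2n^{-s(1-\theta)+o(1)}
$$
to the second moment. By Chebyshev's inequality, $\PP(X=0)=o(1)$, uniformly in $t$.

The blocks are independent, so $t$ is missed with probability $o(1/n)$. A union bound over $t$ shows that a.a.s.\ $\mu_k\geq2(1-\varepsilon)\tau-1$. $\Box$

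\begin{thebibliography}{99}

\bibitem{AkK} M. Akhmejanova, V. Kozhevnikov, Two-point concentration for graph classes admitting sparse vertex deletion, arXiv:2611.00437.

\bibitem{AK} N. Alon, A. V. Kostochka, Induced subgraphs with distinct sizes, Random Structures Algorithms 34 (2009), 45--53.

\bibitem{BBSV} P. Balister, B. Bollob\'as, J. Sahasrabudhe, A. Veremyev, Dense subgraphs in random graphs, Discrete Appl. Math. 260 (2019), 66--74.

\bibitem{BZ} J. Balogh, M. Zhukovskii, On the sizes of large subgraphs of the binomial random graph, Discrete Math. 345 (2022), 112675.

\bibitem{BE} B. Bollob\'as, P. Erd\H{o}s, Cliques in random graphs, Math. Proc. Cambridge Philos. Soc. 80 (1976), 419--427.

\bibitem{EG} H. El Cheairi, D. Gamarnik, Densest subgraphs of a dense Erd\H{o}s--R\'enyi graph. Asymptotics, landscape and universality, arXiv:2212.03925.

\bibitem{FKM} N. Fountoulakis, R. J. Kang, C. McDiarmid, Largest sparse subgraphs of random graphs, European J. Combin. 35 (2014), 232--244.

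\bibitem{GJS} D. Gamarnik, A. Jagannath, S. Sen, The overlap gap property in principal submatrix recovery, Probab. Theory Related Fields 181 (2021), 757--814.

\bibitem{GZ} D. Gamarnik, I. Zadik, The landscape of the planted clique problem: dense subgraphs and the overlap gap property, arXiv:1904.07174.

\bibitem{GT} F. Guerra, F. L. Toninelli, The thermodynamic limit in mean field spin glass models, Comm. Math. Phys. 230 (2002), 71--79.

\bibitem{Heckel} A. Heckel, Non-concentration of the chromatic number of a random graph, J. Amer. Math. Soc. 34 (2021), 245--260.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{KSZ} D. Kamaldinov, A. Skorkin, M. Zhukovskii, Maximum sparse induced subgraphs of the binomial random graph with given number of edges, Discrete Math. 344 (2021), 112205.

\bibitem{Matula} D. Matula, The largest clique size in a random graph, Technical report, Southern Methodist University, 1976.

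\bibitem{Nathanson} M. B. Nathanson, Additive Number Theory: Inverse Problems and the Geometry of Sumsets, Springer, 1996.

\bibitem{Talagrand} M. Talagrand, A new look at independence, Ann. Probab. 24 (1996), 1--34.

\end{thebibliography}

\end{document}
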